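\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\knn}{\kappa_d^{\mathrm{nn}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Sharp sample size for concentration on path space]{The sharp sample size for concentration on path space in mean field particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ diffusing particles in mean field interaction, we determine how large $N$ must be for the empirical measure of the trajectories on $[0,T]$ to lie within Wasserstein distance $\eps$ of its limit, except with probability $e^{-KN\eps^2}$. The threshold is $\log N\sim 2T\kappa_d\,\eps^{-2}$, where $\kappa_d$ is the least rate of mutual information between two Brownian motions that stay within distance one. The forces may grow polynomially, so the cubic interaction of granular media is covered. For the Wiener measure we obtain the conjectured convergence of $\sqrt{\log N}\,\WW_p$, and we show that the limit is strictly larger than the nearest neighbour constant.
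\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The distance between a mean field particle system and its limit can be measured at several levels. Malrieu \cite{Mal} proved Gaussian deviation bounds for one Lipschitz observable at a fixed time, and Cattiaux, Guillin and Malrieu \cite{CGM} treated potentials of polynomial growth which are not uniformly convex. Bolley, Guillin and Villani \cite{BGV} controlled the whole empirical measure at a fixed time. Bolley \cite{Bol} then considered the empirical measure $\hat\mu^N$ of the trajectories on $[0,T]$ and its limit $\mu$. For Lipschitz forces and any $\alpha<1/2$, he proved that
\begin{equation}\label{bolley}
\pp\big[\WW_1(\mu,\hat\mu^N)>\eps\big]\le e^{-KN\eps^2}
\qquad\text{if}\quad N\ge N_0\,\eps^{-2}\exp(N_0\,\eps^{-1/\alpha}),
\end{equation}
where $\WW_1$ is the Wasserstein distance for the uniform norm. He asked for an extension to the cubic interaction of granular media.

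The correct order of the distance is now known to be $(\log N)^{-1/2}$, which corresponds to $\alpha=1/2$. For independent Brownian paths this goes back to Boissard \cite{Boi} and to Boissard and Le Gouic \cite{BLG}. He and Yuan \cite{HY} bounded the mean distance by $C(\log N)^{-1/2}$ for general It\^o processes and for Lipschitz particle systems. Concentration around the mean in the Lipschitz case is studied in \cite{DLR}. The best explicit constants that we know of are those of Coste \cite{Cos}. For the Wiener measure on $[0,1]$ he shows that $\sqrt{\log N}\,\WW_p$ eventually lies, up to $o(1)$, between $\sqrt{2\lambda_d}$ and $4\sqrt{2\lambda_d}$, where $\lambda_d$ is the first Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball of $\rr^d$. He conjectures that there is a limit, and asks whether it equals the constant of Dereich and Lifshits \cite{DL} for the distance from a Brownian path to the nearest sample path.

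Here we prove that the limit exists and identify it by a variational formula. It depends neither on $p$, nor on the forces, nor on the initial law, and it is never the nearest neighbour constant. We deduce the exact threshold for the sample size in \eqref{bolley}, and we do so without the Lipschitz assumption.

\section{Statement of the results}

\subsection{Notation and definitions}

Paths are continuous $\rr^d$-valued functions on a compact interval, and $\|\cdot\|$ is the uniform norm. We fix $T>0$, write $\CC=\CC([0,T],\rr^d)$, and let $\WW_p$ be the Wasserstein distance of order $p\ge1$ on $(\CC,\|\cdot\|)$.

The relative entropy is denoted by $H(\nu|\mu)$. It is convex and lower semicontinuous in $\nu$, with compact sublevel sets. It decreases under measurable maps, is superadditive when $\mu$ is a product, and satisfies
\begin{equation}\label{DV}
\int g\,d\nu\le H(\nu|\mu)+\log\int e^g\,d\mu .
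\end{equation}
Adding an adapted drift $u$ to a Brownian motion gives a law whose entropy with respect to the Wiener measure is at most $\frac12\ee\int|u_t|^2dt$.

Let $\gamma_\ell$ be the standard Wiener measure on paths indexed by $[0,\ell]$ and starting at $0$. The {\bf radius} of a path is
\[
\rad(x)=\min_{z\in\rr^d}\sup_t|x(t)-z| .
\]
The minimizer, called the centre, is unique and depends continuously on $x$. A coupling of $\gamma_\ell$ with itself is {\bf admissible} if $\rad(x-y)\le1$ almost surely. We set
\[
R(\ell)=\inf\big\{H(\sigma|\gamma_\ell\otimes\gamma_\ell);\ \sigma\text{ admissible}\big\}.
\]
Taking increments on two consecutive intervals shows that $R$ is superadditive. Hence we can define
\[
\kappa_d:=\sup_{\ell>0}\frac{R(\ell)}{\ell}=\lim_{\ell\to\infty}\frac{R(\ell)}{\ell}\cdot
\]

\subsection{A limit theorem for independent paths}

Let $\mu$ be a probability measure on $\CC$ with initial marginal $\mu_0$, and let $\hat\nu^N=\frac1N\sum_{i=1}^N\delta_{Z^i}$ be the empirical measure of $N$ independent paths with law $\mu$. Let $\gamma^{\mu_0}$ be the law of a standard Brownian motion on $[0,T]$ with initial law $\mu_0$.

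\begin{theorem}\label{thmiid}
Assume that $\mu=f\gamma^{\mu_0}$, and that $\|x\|$ and $\log^+f(x)$ have moments of all orders under $\mu$. Then, for all $p,q\in[1,\infty)$,
\[
\sqrt{\log N}\;\WW_p(\mu,\hat\nu^N)\longrightarrow\sqrt{T\kappa_d}\qquad\text{in }L^q .
\]
\end{theorem}

To describe $\kappa_d$ we recall a result of Dereich and Lifshits \cite[Theorem 6.1 and (6.4)]{DL}: the limit
\begin{equation}\label{defnn}
\knn=\lim_{\ell\to\infty}-\frac1\ell\int\log\sup_{z\in\rr^d}\gamma_\ell\big[y;\ \|y-x-z\|\le1\big]\,d\gamma_\ell(x)
\end{equation}
exists and lies in $[2\lambda_d,8\lambda_d]$. By \cite[Theorem 5.1]{DL}, the mean distance from a Brownian path on $[0,1]$ to the nearest of $N$ independent ones is equivalent to $(\knn/\log N)^{1/2}$.

\begin{theorem}\label{thmconst}
There are universal constants $c,C>0$ such that, in every dimension:
\begin{enumerate}
\item[(i)] $2\lambda_d\le\knn\le\kappa_d-c\,d^2$, and $\kappa_d\le4\lambda_d$;
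\item[(ii)] $0\le\kappa_d-R(\ell)/\ell\le C\,d^2\,\ell^{-1/9}$ for all $\ell\ge1$;
\item[(iii)] $\kappa_d\ge\kappa_\infty d^2$, where $\kappa_\infty=16\pi/\Gamma(1/4)^4=0.2909\ldots$
\end{enumerate}
Moreover $\kappa_d/d^2\to\kappa_\infty$ as $d\to\infty$.
\end{theorem}

For instance $\pi/2<\sqrt{\kappa_1}\le\pi/\sqrt2$, whereas the upper bound of \cite{Cos} is $2\pi$.

\subsection{Interacting particle systems}

Let $B^1,\dots,B^N$ be independent Brownian motions, and let $X_0^1,\dots,X_0^N$ be independent variables with law $\mu_0$, independent of the $B^i$. We consider the system
\begin{equation}\label{sys}
dX^i_t=\sqrt2\,dB^i_t-\nabla V(X^i_t)\,dt-\frac1N\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\,dt
\end{equation}
and the empirical measure $\hat\mu^N=\frac1N\sum_i\delta_{X^i}$ of its trajectories on $[0,T]$. Its limit $\mu$ is the law on $\CC$ of the solution of
\begin{equation}\label{nl}
dY_t=\sqrt2\,dB_t+b_t(Y_t)\,dt,\qquad b_t=-\nabla V-\nabla W*\mu_t,
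\end{equation}
where $\mu_t$ is the law of $Y_t$. We work under the following assumption.

\medskip
\noindent{\bf (H)} The potentials $V$ and $W$ are $C^1$, and $W$ is even. There are $a,m,A\ge0$ such that $\bar V=V+\frac a2|\cdot|^2$ and $\bar W=W+\frac a2|\cdot|^2$ are convex and
\[
|\nabla V(x)-\nabla V(y)|+|\nabla W(x)-\nabla W(y)|\le A(1+|x|+|y|)^m|x-y| .
\]
Finally, $\int e^{a_0|x|^2}d\mu_0<\infty$ for some $a_0>0$.
\medskip

The setting of \cite{Bol} is the case $m=0$, and $W(z)=|z|^3/3$ satisfies (H) with $m=1$. Both equations are well posed (Lemma \ref{lemmom}). We put
\[
c_*=2T\kappa_d,\qquad \eps_N=\sqrt{c_*/\log N}.
\]

\begin{theorem}\label{thmmain}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] For every $c>c_*$ there are $K,N_0>0$ such that
\[
\pp\big[\WW_1(\mu,\hat\mu^N)>\eps\big]\le e^{-KN\eps^2}
\quad\text{for all }\eps>0\text{ and }N\ge N_0\,\eps^{-2}\exp(c\,\eps^{-2}).
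\]
\item[(ii)] For every $c\in(0,c_*)$ there are $K,N_0>0$ such that
\[
\pp\big[\WW_1(\mu,\hat\mu^N)>\eps\big]\ge1-e^{-KN/\log N}
\quad\text{whenever }N_0\le N\le\exp(c\,\eps^{-2}).
\]
\item[(iii)] There are $K',N_0>0$ such that $\pp[\WW_1(\mu,\hat\mu^N)>\eps]\ge e^{-K'N\eps^2}$ for $N\ge N_0$ and $\eps_N\le\eps\le1$.
\item[(iv)] For all $p,q\in[1,\infty)$, the ratio $\WW_p(\mu,\hat\mu^N)/\eps_N$ tends to $1$ almost surely and in $L^q$.
\end{enumerate}
\end{theorem}

Thus (i) holds for every $c>c_*$ and, by (ii), for no $c<c_*$. By (iii) the exponent $N\eps^2$ has the right order. The assumption on $\mu_0$ is necessary for (i), as one sees by taking $N=1$ and $\eps$ large. For $V=W=0$ and $\mu_0=\delta_0$, statement (iv) is the convergence conjectured in \cite{Cos}. We do not determine the best constant $K$, and we have no closed formula for $\kappa_d$ in a fixed dimension.

Statements (i) and (ii) follow from Theorem \ref{thmiid} and the next inequality, which has no restriction on the sample size.

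\begin{theorem}\label{thmconc}
Assume {\rm(H)}, and let $m_N=\ee\,\WW_1(\mu,\hat\nu^N)$, where $\hat\nu^N$ is built on $N$ independent paths with law $\mu$. There are $C,K>0$ such that, for all $N\ge1$ and $r>0$,
\[
\pp\Big[\big|\WW_1(\mu,\hat\mu^N)-m_N\big|>\frac C{\sqrt N}+r\Big]\le e^{-KNr^2}.
\]
\end{theorem}

The idea behind Theorem \ref{thmiid} is that transporting $\mu$ onto $N$ sample points amounts to coupling $\mu$ with itself with a density at most $N$. This principle comes from information theory: see the soft covering lemma \cite{Wyn,Cuf} and coding with a prescribed output law \cite{SLY}. Cutting Brownian paths into blocks is also the method of \cite{DL,DS}, where only one marginal is prescribed. The difficulty here is to glue the blocks while keeping both marginals exactly Brownian.

For Theorem \ref{thmconc} we combine Sznitman's coupling \cite{Szn} with Marton's approach to concentration \cite{Mar}, in the form used for diffusions in \cite{DGW}. Convexity gives a bound on the mean square distance at each time, but we need the supremum in time for each particle. We obtain it from the dissipation of the interaction.

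\medskip
The {\bf plan of the paper} is as follows. Section \ref{seciid} proves Theorem \ref{thmiid}. Section \ref{seccoupling} couples the particles with independent paths, and Section \ref{secconcl} proves Theorems \ref{thmconc} and \ref{thmmain}. The Appendix proves Theorem \ref{thmconst}. Its first step, which gives $\kappa_d<\infty$, does not depend on the rest of the paper.

\section{The limit theorem for independent paths}\label{seciid}

\subsection{Partitions and partial couplings}

In this subsection and the next one, $C$ and $c$ denote universal constants. By a partition for a probability measure $\nu$ we mean a countable family $\mathcal P$ of disjoint Borel sets whose union has full measure. We write $\Sigma(\mathcal P)=\sum_{P\in\mathcal P}\nu(P)^{1/2}$.

\begin{lemma}\label{lempart}
{\rm(a)} Let $S_1,\dots,S_n$ be a real random walk with centred Gaussian steps of variance $s^2\ge1$. The partition defined by $\lfloor S_1\rfloor,\dots,\lfloor S_n\rfloor$ satisfies $\Sigma\le(Cs)^n$.

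{\rm(b)} For $\ell\ge1$ and $\eta\in(0,1]$, there is a partition for $\gamma_\ell$ into sets of diameter at most $\eta$ such that $\log\Sigma\le Cd^2\ell/\eta^2$.
\end{lemma}

\begin{proof}
(a) If $\lfloor S_k\rfloor=z_k$ for all $k$, then the $k$-th step is within distance $1$ of $z_k-z_{k-1}$, where $z_0=0$. Hence $\Sigma\le(\sum_{j\in\mathbb Z}\pp[|S_1-j|<1]^{1/2})^n\le(Cs)^n$.

(b) First let $d=1$ and let $\ell=n$ be an integer. The path is determined by its values at integer times and by $n$ bridges, and these are all independent. Partition the values as in (a). In the L\'evy--Ciesielski expansion of a bridge, level $j\ge0$ has $2^j$ standard Gaussian coefficients, which multiply functions of height $2^{-j/2-1}$ with disjoint supports. Round each of them to the nearest multiple of $2^{j/4}$. Almost surely only finitely many are not rounded to $0$, and the contribution of one bridge to $\Sigma$ is at most
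\[
\prod_{j\ge0}\big(1+Ce^{-c2^{j/2}}\big)^{2^j}<\infty .
\]
The cells have diameter at most $1+\sum_j2^{-j/4-1}\le5$, and $\Sigma\le e^{Cn}$. In general, take $n=\lceil25d\ell/\eta^2\rceil$, rescale $[0,n]$ to $[0,\ell]$, and take the product over the $d$ coordinates.
\end{proof}

A {\bf partial coupling} of $\nu$ is a symmetric measurable function $k\ge0$ such that
\[
v(x):=1-\int k(x,y)\,d\nu(y)\ge0 .
\]
Its {\bf deficiency} is $\rho=\int v\,d\nu$. Given disjoint sets $P$ with $v_P:=\int_Pv\,d\nu>0$, we put
\begin{equation}\label{sharp}
k^\#(x,y)=\sum_P\frac{v(x)v(y)}{v_P}\,\one_P(x)\one_P(y).
\end{equation}
Then $k+k^\#$ is a partial coupling with deficiency $\rho-\sum_Pv_P$.

\begin{lemma}\label{lemcompl}
Let $k$ be bounded above by the density of a probability measure $\sigma$ with respect to $\nu\otimes\nu$. Define $k^\#$ from all the cells of a partition $\mathcal P$ for which $v_P>0$. Then $k+k^\#$ is the density of a symmetric coupling of $\nu$ with itself, whose entropy with respect to $\nu\otimes\nu$ is at most
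\[
H(\sigma|\nu\otimes\nu)+2\rho\log\Sigma(\mathcal P)+3 .
\]
\end{lemma}

\begin{proof}
Use $(s+t)\log(s+t)\le s\log(2s)+t\log(2t)$. We have $\iint k\log k\le H(\sigma|\nu\otimes\nu)+1/e$. Since $k^\#\le1/v_P$ on $P\times P$, Jensen's inequality gives
\[
\iint k^\#\log k^\#\le2\sum_Pv_P\log v_P^{-1/2}\le2\rho\log\frac{\Sigma(\mathcal P)}\rho\le2\rho\log\Sigma(\mathcal P)+\frac2e\cdot\qedhere
\]
\end{proof}

The next lemma is a version of soft covering.

\begin{lemma}\label{lemsoft}
If $k\le M$ is a partial coupling of $\mu$ with deficiency $\rho$, then
\[
\ee\,\WW_p(\mu,\hat\nu^N)^p\le\iint\|x-y\|^pk\,d\mu\,d\mu+2^p\Big(\rho+\sqrt{M/N}\Big)^{1/2}\Big(\int\|x\|^{2p}d\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $g(x)=\frac1N\sum_ik(x,Z^i)$. It has mean $1-v(x)$ and variance at most $M/N$. The measure
\[
\frac1N\sum_i\frac{k(x,Z^i)}{\max(1,g(x))}\,d\mu(x)\,\delta_{Z^i}(dy)
\]
has marginals at most $\mu$ and $\hat\nu^N$, and its expected cost is bounded by the first term. The missing mass $s=\int(1-g)_+d\mu$ satisfies $\ee s\le\rho+\sqrt{M/N}$. Couple the two remainders arbitrarily, and use $\|x-y\|^p\le2^{p-1}(\|x\|^p+\|y\|^p)$ and the Cauchy--Schwarz inequality.
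\end{proof}

\subsection{Gluing admissible couplings}

\begin{proposition}\label{propglue}
Let $\ell\ge1$, $\eta=\ell^{-1/9}$, $g=\ell^{2/3}$ and $L=\ell+2g$. For each $n$ there is a symmetric coupling $\sigma_n$ of $\gamma_{nL}$ with itself, with a density $k_n$, such that $\|x-y\|\le1+5\eta$ almost surely and
\[
\lim_{n\to\infty}\sigma_n\big[\log k_n\le nL\,\kappa(\ell)\big]=1,\qquad\text{where }\ \kappa(\ell):=\frac{R(\ell)}\ell+Cd^2\eta .
\]
\end{proposition}

\begin{proof}
{\bf Step 1. Closing the ends of a block.}
Let $(x,y)$ have an admissible law on $[0,\ell]$ with entropy at most $R(\ell)+1$. By convexity we can take this law symmetric. Let $D$ be the path $x-y$ minus its centre, so that $\|D\|\le1$. By Lemma \ref{lempart}(b) and Lemma \ref{lemcompl} with $k=0$, there is a symmetric coupling of $\gamma_g$ with itself under which the two paths are within distance $\eta$, with entropy at most $Cd^2g/\eta^2$. Let $(w,w')$ and $(\tilde w,\tilde w')$ be two independent pairs with this law, independent of $(x,y)$. Define $X$ and $Y$ on $[0,L]$ by concatenating the increments of
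\begin{align*}
X&:\quad w(t)+\tfrac t{2g}D(0),\qquad x(t),\qquad \tilde w(t)-\tfrac t{2g}D(\ell),\\
Y&:\quad w'(t)-\tfrac t{2g}D(0),\qquad y(t),\qquad \tilde w'(t)+\tfrac t{2g}D(\ell).
\end{align*}
Up to an error $2\eta$, the path $X-Y$ goes linearly from $0$ to $D(0)$, follows $D$, and returns linearly to $0$. Hence
\begin{equation}\label{block}
\|X-Y\|\le1+2\eta,\qquad|X(L)-Y(L)|\le2\eta .
\end{equation}

The law $\sigma$ of $(X,Y)$ is symmetric. Given $(x,y)$, the four side pieces are Brownian motions with deterministic shifts. By the Cameron--Martin formula each shift adds at most $1/(8g)$ to the entropy, since the linear term has mean zero. Therefore
\[
H(\sigma|\gamma_L\otimes\gamma_L)\le R(\ell)+Cd^2g/\eta^2 .
\]
In the same way, the common marginal $\phi\gamma_L$ of $\sigma$ has entropy at most $1/(4g)$. Pinsker's inequality then gives $\int(\phi-1)_+d\gamma_L\le(8g)^{-1/2}$.

\smallskip
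{\bf Step 2. Restoring the marginals.}
As in the Metropolis rule, divide the density of $\sigma$ by $\max(1,\phi(x),\phi(y))$. This gives a partial coupling of $\gamma_L$ with deficiency
\[
\rho\le2\int(1-1/\phi)_+\,\phi\,d\gamma_L\le g^{-1/2}.
\]
Complete it by Lemma \ref{lemcompl}, using the partition of Lemma \ref{lempart}(b) on $[0,L]$ with diameter $\eta$. We obtain an exact symmetric coupling of $\gamma_L$ with itself which satisfies \eqref{block}. Its entropy is at most
\[
R(\ell)+Cd^2\eta^{-2}(g+Lg^{-1/2})\le R(\ell)+Cd^2\eta\,\ell .
\]
Now subtract from each path the linear function with the same endpoints. We get a symmetric coupling $\bar\sigma$ of two Brownian bridges of length $L$ which are within distance $1+4\eta$. Its entropy with respect to two independent bridges satisfies the same bound.

\smallskip
{\bf Step 3. Concatenation.}
A Brownian path on $[0,nL]$ is made of its skeleton $(x(jL))_{j\le n}$ and of $n$ bridges, all independent. Couple the bridges by $n$ independent copies of $\bar\sigma$. Cut $\rr^d$ into cubes of side $\eta/\sqrt d$, and let the two skeletons visit the same sequence $z$ of cubes and be conditionally independent given $z$. This defines $\sigma_n$, and $\|x-y\|\le1+5\eta$.

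The density $k_n$ is the product of the $n$ bridge densities and of $1/p(z)$, where $p$ is the law of $z$. By the law of large numbers, the logarithm of the first product is at most $n(R(\ell)+Cd^2\eta\ell+1)$ with probability tending to $1$. By Lemma \ref{lempart}(a), the sum $\Sigma=\sum_zp(z)^{1/2}$ satisfies
\[
\log\Sigma\le nd\log(C\sqrt{dL}/\eta)\le Cnd^2\eta\,\ell .
\]
Finally, the event $1/p(z)>e^n\Sigma^2$ has probability at most $e^{-n/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmiid}}

By scaling we may assume that $T=1$.

\medskip
{\bf Step 1. Lower bound.}
Let $\sigma_N$ be the expectation of a measurably chosen optimal coupling for $\WW_1(\mu,\hat\nu^N)$. Both its marginals are $\mu$. A coupling of $\mu$ and $\hat\nu^N$ gives a rectangle $E\times F$ mass at most $\mu(E)$, and mass $0$ if $F$ contains no sample point. So this mass is at most $N\mu(E)\hat\nu^N(F)$. Taking expectations,
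\[
\sigma_N\le N\,\mu\otimes\mu .
\]

Let $0<c<\kappa_d$ and $\eps^2=c/\log N$. We claim that $\sigma_N[\|x-y\|\le\eps]\to0$. Otherwise this probability is at least $2\theta>0$ along a subsequence. Choose $M$ with $\mu[f>M]\le\theta/2$, and condition $\sigma_N$ on the event $\{\|x-y\|\le\eps,\ f(x)\le M,\ f(y)\le M\}$, which has probability at least $\theta$. The conditioned measure is at most $NM^2\theta^{-1}\gamma^{\mu_0}\otimes\gamma^{\mu_0}$, and its marginals are at most $M\theta^{-1}\gamma^{\mu_0}$.

Fix $\ell$ and let $n=\lfloor1/(\eps^2\ell)\rfloor$. Under $\gamma^{\mu_0}$ the paths
\[
x^j(t)=\eps^{-1}\big(x(\eps^2(j\ell+t))-x(\eps^2j\ell)\big),\qquad0\le t\le\ell,\quad0\le j<n,
\]
are independent with law $\gamma_\ell$. Let $\tau_N$ be the average over $j$ of the laws of $(x^j,y^j)$ under the conditioned measure. It is carried by the closed set $\{\rad(x-y)\le1\}$. By superadditivity and convexity,
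\[
H(\tau_N|\gamma_\ell\otimes\gamma_\ell)\le\frac{\log(NM^2/\theta)}n\longrightarrow c\,\ell ,
\]
and the marginals of $\tau_N$ have entropy at most $n^{-1}\log(M/\theta)\to0$. Thus $(\tau_N)$ has a limit point, which is admissible and has entropy at most $c\ell$. So $R(\ell)\le c\ell$ for every $\ell$, a contradiction. The claim follows, and with it
\begin{equation}\label{lower}
\liminf_{N\to\infty}\sqrt{\log N}\;\ee\,\WW_1(\mu,\hat\nu^N)\ge\sqrt{\kappa_d}.
\end{equation}

\medskip
{\bf Step 2. Transporting almost all the mass.}
Fix $\ell\ge1$ and $\theta\in(0,1/3)$. In the notation of Proposition \ref{propglue}, let
\[
n=\Big\lfloor\frac{(1-3\theta)\log N}{L\,\kappa(\ell)}\Big\rfloor,\qquad\eps=(nL)^{-1/2}.
\]
Rescaling $\sigma_n$ gives a coupling of $\gamma_1$ with itself whose density is at most $N^{1-3\theta}$ with probability tending to $1$. Add two initial points with law $\mu_0$, which lie in the same cube of a grid of diameter $\eta\eps$ and are conditionally independent given this cube. A fixed ball meets only $O(\eps^{-d})$ cubes, so the cube has $\mu_0$-mass at least $N^{-\theta}$ with probability tending to $1$. We thus have a symmetric coupling $\tau$ of $\gamma^{\mu_0}$ with itself such that $\|x-y\|\le(1+6\eta)\eps$, and whose density $k_\tau$ satisfies $\tau[k_\tau\le N^{1-2\theta}]\to1$.

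Let $G=\{k_\tau\le N^{1-2\theta},\ \max(f(x),f(y))\ge N^{-\theta}\}$ and
\[
k=\frac{k_\tau\,\one_G}{\max(f(x),f(y))},\qquad\text{so that}\qquad k\,\mu\otimes\mu=\min(f(x),f(y))\,\one_G\,\tau .
\]
Then $k\le N^{1-\theta}$ is a partial coupling of $\mu$. Its deficiency is at most
\[
\int|f(x)-f(y)|\,d\tau+\int f(x)\,\one_{k_\tau>N^{1-2\theta}}\,d\tau+N^{-\theta}.
\]
The first term tends to $0$, because $f$ can be approximated in $L^1(\gamma^{\mu_0})$ by Lipschitz functions. The second tends to $0$ because $f$ is integrable and the first marginal of $\tau$ is fixed. So the deficiency $\rho$ of $k$ tends to $0$.

\medskip
{\bf Step 3. Transporting the remainder.}
Write the bound of Lemma \ref{lempart}(b) for diameter $1$ on $[0,\ell']$ as $\Sigma\le e^{C_1\ell'}$, and take $\ell'=\log N/(8C_1+8)$. At most $N^{1/4}$ cells have mass at least $N^{-1/4}$, and the others have total mass at most $N^{-1/8}\Sigma\le e^{-\ell'}$. Rescale the former to $[0,1]$, and combine them with the cubes of diameter $\ell'^{-1/2}$ which meet the ball of radius $\ell'$ for the initial point. For large $N$ this gives at most $N^{1/3}$ disjoint subsets of $\CC$ of diameter at most $2\ell'^{-1/2}$. The complement of their union has $\mu$-mass at most
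\[
\mu_0[|x|>\ell']+\mu[f>e^{\ell'/2}]+e^{-\ell'/2},
\]
which is $O((\log N)^{-q})$ for every $q$.

Define $k^\#$ by \eqref{sharp}, using those of these sets for which $v_P\ge N^{-1/2}$. The others carry a total $v$-mass at most $N^{-1/6}$. Thus $k+k^\#\le N^{1-\theta}+N^{1/2}$, and its deficiency is $O((\log N)^{-q})$ for every $q$. The cost of $k^\#$ is at most $\rho\,(2\ell'^{-1/2})^p=o((\log N)^{-p/2})$. Applying Lemma \ref{lemsoft} and letting $\theta\to0$, we obtain for all $p\ge1$ and $\ell\ge1$
\begin{equation}\label{upper}
\limsup_{N\to\infty}\sqrt{\log N}\,\big(\ee\,\WW_p(\mu,\hat\nu^N)^p\big)^{1/p}\le(1+6\ell^{-1/9})\sqrt{\kappa(\ell)} .
\end{equation}

\medskip
{\bf Step 4. Conclusion.}
As $\ell\to\infty$, the right-hand side of \eqref{upper} tends to $\sqrt{\kappa_d}$. Since $\WW_p$ increases with $p$, the variables $\zeta_N=\sqrt{\log N}\,\WW_p(\mu,\hat\nu^N)$ satisfy $\liminf\ee\zeta_N\ge\sqrt{\kappa_d}$ and $\limsup\ee\zeta_N^r\le\kappa_d^{r/2}$ for all $r\ge p$. So their mean tends to $\sqrt{\kappa_d}$, their variance tends to $0$, and they are bounded in every $L^r$. This proves the theorem. \qed

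\section{Coupling under a change of measure}\label{seccoupling}

We now assume (H). Constants may depend on $d,T,V,W$ and $\mu_0$, but not on $N$. Brackets denote averages over the particles; for instance $\av{|X_t|^2}=\frac1N\sum_i|X_t^i|^2$.

We regard $\pp$ as the law of the data $(X_0^i,B^i)_{i\le N}$ on the canonical space. Let $\qq$ be a probability measure with $H(\qq|\pp)\le Nh$, and let $\qq_0$ be the law of $X_0=(X_0^i)_i$ under $\qq$. By the Girsanov theorem under a finite entropy condition (see \cite{DGW,Leo}), there are adapted processes $u^i$ with the following properties. Under $\qq$ the processes $\tilde B^i_t=B^i_t-\int_0^tu^i_s\,ds$ are independent Brownian motions, independent of $X_0$, and
\begin{equation}\label{follmer}
\frac1NH(\qq_0|\mu_0^{\otimes N})+\frac12\,\ee_\qq\int_0^T\av{|u_t|^2}\,dt\le h .
\end{equation}

\begin{lemma}\label{lemmom}
{\rm(a)} The system \eqref{sys} has a unique strong solution. It satisfies $\sup_N\ee\|X^1\|^q<\infty$ for every $q$, and $\ee_\qq\av{\|X\|^2}\le C(1+h)$.

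{\rm(b)} Equation \eqref{nl} has a unique solution whose moments of all orders are bounded on $[0,T]$. With its drift $b_t$ fixed, the solutions $Y^x$ started at $x$ with a common Brownian motion satisfy
\[
\ee\|Y^x\|^q\le C_q(1+|x|^q),\qquad\|Y^x-Y^{x'}\|\le e^{2aT}|x-x'| .
\]
\end{lemma}

\begin{proof}
For any probability measure $\nu$ with finite moments, $b=-\nabla V-\nabla W*\nu$ satisfies
\begin{equation}\label{onesided}
(b(x)-b(y))\cdot(x-y)\le2a|x-y|^2 .
\end{equation}

(a) The coefficients are locally Lipschitz, so only the bounds need a proof. Let $U_t$ be either $\av{|X_t|^2}$ or $|X^i_t-X^j_t|^2$. In the first case use the oddness of $\nabla W$ and the convexity of $\bar V$ and $\bar W$. In the second use \eqref{onesided}, since all the particles feel the same field. It\^o's formula gives, under $\qq$,
\[
dU_t\le C(1+U_t+w_t)\,dt+dM_t,\qquad d[M]_t\le CU_t\,dt,
\]
where $M$ is a local martingale and $w$ is $\av{|u|^2}$ or $|u^i|^2+|u^j|^2$. After localization, the Burkholder and Gronwall inequalities give
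\[
\ee_\qq\sup_tU_t\le C\,\ee_\qq\Big[1+U_0+\int_0^Tw_t\,dt\Big].
\]
Under $\pp$, where $u=0$, they bound all the moments of $\sup_tU_t$. We conclude by using \eqref{follmer}, the bound $\ee_\qq\av{|X_0|^2}\le C(1+h)$ given by \eqref{DV}, and
\[
|X^i_t|\le\av{|X_t|^2}^{1/2}+\frac1N\sum_j|X^i_t-X^j_t| .
\]

(b) Replace $\bar V$ and $\bar W$ by their Moreau--Yosida approximations of index $n$. The forces become Lipschitz, the constant $a$ is unchanged, and the gradients change by at most $Cn^{-1}(1+|x|)^{m'}$ for some $m'$. Let $Y^n$ be the corresponding solution of \eqref{nl}, and let a prime denote an independent copy. As in (a), $\ee|Y^n_t|^2$ and all the moments of $Y^n_t-(Y^n_t)'$ are bounded uniformly in $n$ and $t$. Hence so are all the moments of $Y^n_t$. Symmetrizing with the independent copy gives
\[
\frac d{dt}\ee|Y^n_t-Y^k_t|^2\le C\,\ee|Y^n_t-Y^k_t|^2+C(n^{-2}+k^{-2}).
\]
So $Y^n_t$ converges in every $L^q$, uniformly in $t$. The drifts converge as well, and the limit solves \eqref{nl}. The same inequality without the last term gives uniqueness. The drift $b_t$ is locally Lipschitz and bounded by $C(1+|x|)^{m+1}$, so the estimates on $Y^x$ follow from \eqref{onesided}.
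\end{proof}

\begin{proposition}\label{propcoupling}
Let $H(\qq|\pp)\le Nh$ and $\delta=\sqrt h+N^{-1/2}$. On an extension of the probability space equipped with $\qq$, there are independent paths $Z^1,\dots,Z^N$ with law $\mu$ such that
\[
\ee_\qq\big[\av{\|X-Z\|}^{1/3}\big]\le C\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
If $\delta>1$, then Lemma \ref{lemmom} shows that any independent paths with law $\mu$ will do. Assume that $\delta\le1$. All expectations below are taken under $\qq$.

\smallskip
{\bf Step 1. The initial data.}
Let $q=2m+4$ and $M=\delta^{-2/q}$, and write $\bar x=x\one_{|x|\le M}$. Apply \eqref{DV} to $\qq_0$, with the sum over the particles of $\frac{a_0}2|x|^2\one_{|x|>M}$, and then with the sum of $\delta^2|\bar x|^q\le1$. For both functions $g$ we have $\log\int e^gd\mu_0\le C\delta^2$. Therefore
\begin{equation}\label{init}
\ee_\qq\av{|X_0-\bar X_0|^2}\le C\delta^2,\qquad\ee_\qq\av{|\bar X_0|^q}\le C .
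\end{equation}

We next use Marton's coupling. Let $\phi_i\mu_0$ be the conditional law of $X_0^i$ given $X_0^1,\dots,X_0^{i-1}$, and let $h_i$ be its entropy with respect to $\mu_0$. By the chain rule, $\sum_i\ee_\qq h_i\le Nh$. Using independent extra randomness, draw $Z_0^i$ so that $(X_0^i,Z_0^i)$ is conditionally a maximal coupling of $\phi_i\mu_0$ and $\mu_0$. Then the $Z_0^i$ are independent with law $\mu_0$, and $\tilde B$ is independent of $(X_0,Z_0)$. We have
\[
(\phi_i-1)_+\le2\sqrt{\phi_i}\,|\sqrt{\phi_i}-1|,\qquad(1-\phi_i)_+\le2|\sqrt{\phi_i}-1|,\qquad\int(\sqrt{\phi_i}-1)^2d\mu_0\le h_i .
\]
With $w(x)=(1+|x|)^{m+1}$, the Cauchy--Schwarz inequality and \eqref{init} thus give
\[
\ee_\qq\av{(w(\bar X_0)+w(Z_0))\one_{X_0\ne Z_0}}\le C\sqrt h .
\]
If $X_0^i=Z_0^i\ne\bar X_0^i$, then $|Z_0^i|>M$ and $\bar X^i_0=0$. Since $\int_{|x|>M}w\,d\mu_0\le C\delta$, it follows that
\begin{equation}\label{marton}
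\ee_\qq\av{(1+|\bar X_0|+|Z_0|)^m|\bar X_0-Z_0|}\le C\delta .
\end{equation}

\smallskip
{\bf Step 2. The error in the force.}
Let $Y^i$ and $Z^i$ solve the equation with drift $b_t$ and noise $\sqrt2\,\tilde B^i$, starting from $\bar X_0^i$ and $Z_0^i$ respectively. The $Z^i$ are independent with law $\mu$. Put
\[
S=\av{(1+\|Y\|+\|Z\|)^m\|Y-Z\|}.
\]
Conditioning on the initial data and using Lemma \ref{lemmom}(b), \eqref{init} and \eqref{marton}, we get $\ee_\qq S\le C\delta$ and $\ee_\qq\av{\|Y\|^q}\le C$.

Next let
\[
F_t(y)=\frac1N\sum_j\nabla W(y-Z^j_t)-\nabla W*\mu_t(y),\qquad e_t=\sup_y\frac{|F_t(y)|}{(1+|y|)^{m+2}}\cdot
\]
The function $F_t$ and its weak gradient are averages of independent centred variables. With $r=d+1$, the Marcinkiewicz--Zygmund inequality gives
\[
\ee_\qq\big[|F_t(y)|^r+|\nabla F_t(y)|^r\big]\le CN^{-r/2}(1+|y|)^{(m+1)r}.
\]
The embedding $W^{1,r}(\rr^d)\subset L^\infty$, applied to $(1+|y|)^{-m-2}F_t$, then gives $\ee_\qq e_t^2\le C/N$. Consequently the random variable
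\[
\Lambda=\av{(1+\|Y\|)^q}+\frac S\delta+\frac1{\delta^2}\Big(\av{|X_0-\bar X_0|^2}+\int_0^T\big(\av{|u_t|^2}+e_t^2\big)\,dt\Big)
\]
satisfies $\Lambda\ge1$ and $\ee_\qq\Lambda\le C$. By (H), the quantity
\[
\xi^i_t=\frac1N\sum_j\nabla W(Y^i_t-Y^j_t)-\nabla W*\mu_t(Y^i_t)
\]
satisfies $|\xi^i_t|\le C(1+|Y^i_t|)^{m+2}(S+e_t)$. Hence $\int_0^T\av{|\xi_t|^2}\,dt\le C\Lambda^3\delta^2$.

\smallskip
{\bf Step 3. Energy and dissipation.}
Set $\Delta^i=X^i-Y^i$ and
\[
G^{ij}=\nabla\bar W(X^i-X^j)-\nabla\bar W(Y^i-Y^j),\qquad D^{ij}=G^{ij}\cdot(\Delta^i-\Delta^j)\ge0 .
\]
The path $\Delta^i$ is absolutely continuous, and
\begin{equation}\label{ode}
\dot\Delta^i=\sqrt2\,u^i-\xi^i-\big(\nabla V(X^i)-\nabla V(Y^i)\big)+a(\Delta^i-\av\Delta)-\frac1N\sum_jG^{ij}.
\end{equation}
Since $G^{ji}=-G^{ij}$, we deduce that
\[
\frac d{dt}\av{|\Delta|^2}+\frac1{N^2}\sum_{i,j}D^{ij}\le C\av{|\Delta|^2+|u|^2+|\xi|^2}.
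\]
By Gronwall's lemma,
\begin{equation}\label{energy}
\sup_t\av{|\Delta_t|^2}+\int_0^T\frac1{N^2}\sum_{i,j}D^{ij}_t\,dt\le C\Lambda^3\delta^2 .
\end{equation}

\smallskip
{\bf Step 4. The supremum in time for each particle.}
For $x,y\in\rr^d$ and a unit vector $e$, convexity and (H) give
\[
\bar W(x)+\nabla\bar W(x)\cdot(y+\delta e-x)\le\bar W(y+\delta e)\le\bar W(y)+\delta\,\nabla\bar W(y)\cdot e+C\delta^2(1+|y|)^m .
\]
Using $\bar W(y)-\bar W(x)\le\nabla\bar W(y)\cdot(y-x)$ and optimizing in $e$, we find
\[
\delta\,|\nabla\bar W(x)-\nabla\bar W(y)|\le(\nabla\bar W(x)-\nabla\bar W(y))\cdot(x-y)+C\delta^2(1+|y|)^m .
\]
Therefore
\[
|G^{ij}|\le\frac{D^{ij}}\delta+C\delta\,(1+|Y^i|+|Y^j|)^m .
\]
The polynomial weight here involves only the $Y^i$, whose moments are under control. By \eqref{ode}, for almost every $t$,
\[
\frac d{dt}|\Delta^i|\le2a|\Delta^i|+a\av{|\Delta|}+\sqrt2\,|u^i|+|\xi^i|+\frac1N\sum_j|G^{ij}| .
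\]
Integrate in time, average over $i$, and use \eqref{energy}. This gives $\av{\|\Delta\|}\le C\Lambda^3\delta$. Since $\av{\|Y-Z\|}\le S\le\Lambda\delta$, we conclude that $\av{\|X-Z\|}\le C\Lambda^3\delta$, and the result follows from $\ee_\qq\Lambda\le C$.
\end{proof}

\section{Concentration and the threshold}\label{secconcl}

\begin{proof}[Proof of Theorem \ref{thmconc}]
Let $E$ be an event with $\pp(E)=e^{-Nh}>0$, and let $\qq=\pp(\cdot|E)$, so that $H(\qq|\pp)=Nh$. Let $\hat\nu^N$ be the empirical measure of the paths $Z^i$ of Proposition \ref{propcoupling}. By Markov's inequality, with $\qq$-probability at least $3/4$,
\[
\WW_1(\hat\mu^N,\hat\nu^N)\le\av{\|X-Z\|}\le C(\sqrt h+N^{-1/2}).
\]
By the Efron--Stein inequality, $\WW_1(\mu,\hat\nu^N)$ has variance at most $C/N$. So it is within $CN^{-1/2}$ of $m_N$ with probability at least $3/4$. Thus there is a constant $C_2$, independent of $E$, such that
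\[
|\WW_1(\mu,\hat\mu^N)-m_N|\le C_2(\sqrt h+N^{-1/2})
\]
at some point of $E$. Taking $E=\{|\WW_1(\mu,\hat\mu^N)-m_N|>C_2N^{-1/2}+r\}$ gives $h\ge r^2/C_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Since $\int_0^T|b_t(Y_t)|^2dt<\infty$ almost surely, the law of $Y/\sqrt2$ is absolutely continuous with respect to the Wiener measure with the same initial law \cite[Chapter 7]{LS}. The logarithm of its density, evaluated at $Y/\sqrt2$, is
\[
\frac1{\sqrt2}\int_0^Tb_t(Y_t)\cdot dB_t+\frac14\int_0^T|b_t(Y_t)|^2dt,
\]
which has moments of all orders by Lemma \ref{lemmom}. So Theorem \ref{thmiid} applies to $Y/\sqrt2$, and $\WW_p(\mu,\hat\nu^N)/\eps_N\to1$ in every $L^q$. In particular $m_N\sim\eps_N$.

\smallskip
(i) Let $s_N=m_N+CN^{-1/2}$, with $C$ as in Theorem \ref{thmconc}, and let $s=\sup_Ns_N$. There are $\theta\in(0,1)$ and $N_1\ge2$ such that $s_N\le\theta\sqrt{c/\log N}$ for $N\ge N_1$. Take $N_0=N_1s^2/\theta^2$. If $\eps\ge s/\theta$, then $s_N\le\theta\eps$ for every $N$. If $\eps<s/\theta$, the condition on $N$ implies $N\ge N_1$ and $\log N\ge c\,\eps^{-2}$, so again $s_N\le\theta\eps$. Apply Theorem \ref{thmconc} with $r=(1-\theta)\eps$.

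\smallskip
(ii) Here $\eps\le\sqrt{c/\log N}$. For large $N$, apply Theorem \ref{thmconc} with $r=(\sqrt{c_*}-\sqrt c)/(2\sqrt{\log N})$.

\smallskip
(iv) Fix $p$ and $\theta>0$, and let $E_N=\{|\WW_p(\mu,\hat\mu^N)/\eps_N-1|>\theta\}$. We show that $\pp(E_N)<N^{-2}$ for large $N$. This gives almost sure convergence. It also gives convergence in $L^q$, since the moments of $\WW_p(\mu,\hat\mu^N)$ are bounded in $N$.

Suppose that $\pp(E_N)\ge N^{-2}$ along a subsequence. Apply Proposition \ref{propcoupling} to $\qq=\pp(\cdot|E_N)$, with $h=2N^{-1}\log N$. With $\qq$-probability tending to $1$,
\[
\av{\|X-Z\|}\le N^{-1/3}\qquad\text{and}\qquad\av{\|X-Z\|^{2p-1}}\le N^{1/6}.
\]
For the second bound we used $\qq\le N^2\pp$, together with Markov's inequality for a high moment in Lemma \ref{lemmom}. By the Cauchy--Schwarz inequality, these two bounds imply $\WW_p(\hat\mu^N,\hat\nu^N)^p\le N^{-1/12}$. Since $\WW_p(\mu,\hat\nu^N)/\eps_N\to1$ in probability, we get $\qq(E_N)\to0$, which is absurd.

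\smallskip
(iii) Let $\varphi(t)=3\eps\,(t/T)\,e$ for a unit vector $e$. The paths $X^i+\varphi$ solve \eqref{sys} with $B^i$ replaced by
\[
B^i+\frac1{\sqrt2}\int_0^\cdot\big(\dot\varphi+\nabla V(X^i+\varphi)-\nabla V(X^i)\big)\,dt .
\]
For $\eps\le1$, the law $\qq$ of these new data satisfies $H(\qq|\pp)\le CN\eps^2$, by (H) and Lemma \ref{lemmom}. The translate of $\mu$ by $\varphi$ is at $\WW_1$-distance at least $|\varphi(T)|=3\eps$ from $\mu$. By (iv), for large $N$ and $\eps\ge\eps_N$ we have $\pp[\WW_1(\mu,\hat\mu^N)<2\eps]\ge1/2$. So the event $E=\{\WW_1(\mu,\hat\mu^N)>\eps\}$ satisfies $\qq(E)\ge1/2$. Finally, \eqref{DV} gives $\qq(E)\log(1/\pp(E))\le H(\qq|\pp)+\log2$, and $N\eps^2\ge1$ for large $N$.
\end{proof}

\appendix
\section*{Appendix. The constant $\kappa_d$}

We prove Theorem \ref{thmconst}. Note that $\lambda_d\le\pi^2d^2/8$, since the unit ball contains a cube of side $2/\sqrt d$.

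\medskip
{\bf 1. The upper bound $\kappa_d\le4\lambda_d$.}
We use the forward and backward martingales of a reversible diffusion, as in \cite{LZ}. Let $\phi>0$ be the first Dirichlet eigenfunction of the unit ball, with $\int\phi^2=1$, so that $\int|\nabla\phi|^2=2\lambda_d$. Let $D$ be the stationary diffusion with generator $\Delta+2\nabla\log\phi\cdot\nabla$. This is $\sqrt2$ times a Brownian motion, conditioned to stay in the ball forever. It is reversible, with invariant density $\phi^2$. Set
\[
J_t=\int_0^t2\nabla\log\phi(D_s)\,ds,\qquad M=D-D_0-J,\qquad M'=D-D_0+J .
\]
Then $M/\sqrt2$ is a Brownian motion. The process $M'_{\ell-t}-M'_\ell$ is obtained from $(D_{\ell-t})_{t\le\ell}$ exactly as $M$ is obtained from $D$. By reversibility, $M'/\sqrt2$ also has law $\gamma_\ell$.

Let $U/\sqrt2$ be a Brownian motion independent of $D$, and put $x=(U-M)/2$ and $y=(U+M')/2$. Both have law $\gamma_\ell$, and $y-x=D-D_0$ has radius at most $1$. Moreover $y=(U+M)/2+J$, where $(U-M)/2$ and $(U+M)/2$ are independent standard Brownian motions in the filtration of $(D,U)$. Hence
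\[
R(\ell)\le\frac12\,\ee\int_0^\ell|\dot J_t|^2dt=2\ell\int|\nabla\phi|^2=4\lambda_d\,\ell .
\]

\medskip
{\bf 2. Proof of (ii).}
By \eqref{lower} and \eqref{upper} for the Wiener measure,
\[
\kappa_d\le(1+6\ell^{-1/9})^2\Big(\frac{R(\ell)}\ell+Cd^2\ell^{-1/9}\Big).
\]
Since $R(\ell)/\ell\le4\lambda_d\le Cd^2$, this gives (ii).

\medskip
{\bf 3. Proof of (iii) and of the limit $d\to\infty$.}
For $\omega>0$, let $r(\omega)\in(0,1)$ solve $1-r^2=\omega^2r$, and put
\[
\psi_1(\omega)=-\frac12\log(1-r^2),\qquad\psi_2(\omega)=\frac{1-r}{\omega^2}=\frac r{1+r}\cdot
\]
Both functions decrease, and $r(\omega)$ minimizes $-\frac12\log(1-t^2)+(1-t)/\omega^2$ over $|t|<1$. Integration by parts gives
\[
\int_0^\infty\psi_1=\int_0^\infty\psi_2=I:=\int_0^1\sqrt{\frac r{1-r^2}}\,dr,\qquad\text{and}\qquad\frac{2I^2}{\pi^2}=\kappa_\infty .
\]

\smallskip
3.1. {\it Lower bound.} Let $\omega_k=k\pi/\ell$ and $x_{kj}=\int_0^\ell\sqrt{2/\ell}\,\sin(\omega_kt)\,dx_j(t)$, for $k\ge1$ and $1\le j\le d$. Under $\gamma_\ell$ these are independent standard Gaussian variables. By integration by parts and Bessel's inequality,
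\begin{equation}\label{bessel}
\rad(x-y)\le1\quad\Longrightarrow\quad\sum_{k,j}\omega_k^{-2}(x_{kj}-y_{kj})^2\le\ell .
\end{equation}
Let $\sigma$ be admissible, and let $r_{kj}$ be the correlation of $x_{kj}$ and $y_{kj}$. The mutual information of two standard Gaussian variables with correlation $t$ is at least $-\frac12\log(1-t^2)$. By superadditivity and \eqref{bessel}, for every $s>0$,
\[
H(\sigma|\gamma_\ell\otimes\gamma_\ell)+\frac{s^2\ell}2\ge\sum_{k,j}\Big(-\frac12\log(1-r_{kj}^2)+\frac{s^2(1-r_{kj})}{\omega_k^2}\Big)\ge d\sum_{k\ge1}(\psi_1+\psi_2)\Big(\frac{\omega_k}s\Big).
\]
Dividing by $\ell\to\infty$ gives $\kappa_d\ge2Ids/\pi-s^2/2$. The choice $s=2Id/\pi$ proves (iii).

\smallskip
3.2. {\it Upper bound for large $d$.} Fix $\ell\ge1$ and $\theta\in(0,1)$, and let $s=2Id/(\pi(1-\theta))$. Expand the increments of $x$ and $y$ in the real Fourier basis of $[0,\ell]$, whose frequencies are $0$ and the $\omega_{2k}$. Couple the coefficients by independent Gaussian pairs, with correlation $r(\omega_{2k}/s)$ at frequency $\omega_{2k}$ and $1-d^{-2}$ at frequency $0$. The entropy of this coupling is at most
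\[
2d\sum_{k\ge1}\psi_1(\omega_{2k}/s)+d\log d\le\frac{\kappa_\infty d^2\ell}{1-\theta}+d\log d .
\]
The path $x-y$ is the sum of a constant, a linear function whose norm tends to $0$ in probability as $d\to\infty$, and a stationary centred Gaussian process $D$. The coordinates of $D$ are independent with the same law, and
\[
\ee|D_t|^2=\frac{4d}{\ell s^2}\sum_{k\ge1}\psi_2(\omega_{2k}/s)\le1-\theta .
\]
Hence $\pp[|D_t|^2>1-\theta/2]\le e^{-c\theta^2d}$, and we can take a union bound over a grid of mesh $d^{-2}$. On each of the $O(d^2)$ intervals of this grid, the oscillation of $x$ or $y$ has eighth moment $O(d^{-4})$. So the largest of these oscillations tends to $0$ in probability. It follows that $\rad(x-y)\le1$ with probability $1-o(1)$.

Restrict the coupling to this event, and complete it by Lemma \ref{lemcompl}, using the partition of Lemma \ref{lempart}(b) with diameter $1$. The result is admissible, so that $R(\ell)\le\kappa_\infty d^2\ell/(1-\theta)+o(d^2)$. By (ii), $\limsup_d\kappa_d/d^2\le\kappa_\infty/(1-\theta)+C\ell^{-1/9}$. It remains to let $\theta\to0$ and $\ell\to\infty$.

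\medskip
{\bf 4. Comparison with the nearest neighbour constant.}
Fix $\ell$, write $\gamma=\gamma_\ell$, and consider the closed convex symmetric set $\mathcal B=\{\rad\le1\}$. Let $\gamma_x$ be $\gamma$ conditioned on $x+\mathcal B$, and let $\tau(dx,dy)=\gamma(dx)\gamma_x(dy)$. Put
\[
\Phi=H(\tau|\gamma\otimes\gamma)=-\int\log\gamma(x+\mathcal B)\,d\gamma(x).
\]
Every admissible $\sigma$ satisfies
\begin{equation}\label{pyth}
H(\sigma|\gamma\otimes\gamma)=\Phi+H(\sigma|\tau).
\end{equation}
In particular $\Phi\le4\lambda_d\ell$. A path of $\mathcal B$ starts at $0$, so its centre lies in the unit ball. Hence $\mathcal B$ is covered by a number of sets $\{y;\ \|y-z\|\le1+\theta\}$ which depends only on $d$ and $\theta$. By \eqref{defnn} and scaling, $\liminf_{\ell\to\infty}\Phi/\ell\ge\knn$. It is therefore enough to prove that $H(\sigma|\tau)\ge c\,d^2\ell$ for large $\ell$. We do so by showing that, in many directions, $y$ has a smaller variance under $\tau$ than under $\gamma$.

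\smallskip
4.1. {\it A variance bound.} Let $\mathcal H$ be the Cameron--Martin space, with scalar product $(\cdot,\cdot)$, and write $y_h=\int\dot h\cdot dy$. Since $\mathcal B$ is convex, Pr\'ekopa's theorem shows that, for orthonormal $h_1,\dots,h_n$, the law of $(y_{h_1},\dots,y_{h_n})$ under $\gamma_x$ has a log-concave density with respect to the standard Gaussian measure. Such a law has covariance at most the identity (the Brascamp--Lieb inequality) and satisfies Talagrand's inequality $\WW_2^2\le2H$ for the Euclidean distance; see \cite{BL}. So the formula
\[
(A_xh,g)=(h,g)-\mathrm{Cov}_{\gamma_x}(y_h,y_g)
\]
defines a symmetric operator with $0\le A_x\le\mathrm{Id}$. Let $A=\int A_x\,d\gamma(x)$.

The function $F_h(x)=\int y_h\,d\gamma_x$ is odd, hence centred. For $g\in\mathcal H$, the Cameron--Martin formula shows that $\gamma_{x+g}$ is the translate by $g$ of the probability measure proportional to $e^{-y_g}\gamma_x$. Differentiating, we see that $F_h$ is Lipschitz along $\mathcal H$, with gradient $A_xh$. The Wiener chaos expansion gives $\mathrm{Var}\,F\le\frac12\ee|\nabla F|^2+\frac12|\ee\nabla F|^2$. Since $A_x^2\le A_x$, it follows that $\int F_h^2\,d\gamma\le\frac12(Ah,h)+\frac12|Ah|^2$. For a unit vector $h$, the mean conditional variance of $y_h$ is $1-(Ah,h)$. Thus
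\begin{equation}\label{deficit}
\ee_\tau\,y_h^2\le1-\frac12\big((A-A^2)h,h\big),\qquad\ee_\tau\,x_hy_h=(Ah,h),
\end{equation}
where the second identity is Gaussian integration by parts.

\smallskip
4.2. {\it The spectrum of $A$.} Let $n=\lfloor d\ell/40\rfloor$, and consider the subspace of $\mathcal H$ of dimension $nd$ which corresponds to the coefficients $y_{kj}$ with $k\le n$. The conditional variance of $y_{kj}$ is at most the conditional mean of $(x_{kj}-y_{kj})^2$. So, by \eqref{bessel}, the compression of $\mathrm{Id}-A$ to this subspace has trace at most $\ell\omega_n^2\le nd/4$. By the min-max principle, the spectral subspace of $A$ for $[1/2,1]$ has dimension at least $nd/2$, which is at least $d^2\ell/100$ for large $\ell$.

Now let $\delta\in(0,1/3)$, and let $h_1,\dots,h_r$ be orthonormal vectors in the spectral subspace for $(1-\delta,1]$. The variables $\zeta_k=(x_{h_k}-y_{h_k})/\sqrt2$ are independent standard Gaussian variables under $\gamma\otimes\gamma$, while $\ee_\tau\zeta_k^2\le\delta$ by \eqref{deficit}. Applying \eqref{DV} to $-\sum_k\zeta_k^2/(2\delta)$ gives
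\[
\frac r2\Big(\log\frac1\delta-1\Big)\le\Phi\le\frac{\pi^2}2\,d^2\ell .
\]
We can therefore fix a universal $\delta$ for which $r\le d^2\ell/200$. The spectral subspace for $[1/2,1-\delta]$ then has dimension at least $d^2\ell/200$.

\smallskip
4.3. {\it Conclusion.} Take $r\ge d^2\ell/200$ orthonormal vectors $h_k$ in this last subspace. The vector $(y_{h_k})_{k\le r}$ has mean square norm $r$ under $\sigma$, and at most $r(1-\delta/4)$ under $\tau$ by \eqref{deficit}. The measures $\sigma$ and $\tau$ have the same first marginal. Talagrand's inequality, applied conditionally on $x$, gives
\[
2H(\sigma|\tau)\ge r\big(1-\sqrt{1-\delta/4}\big)^2\ge\frac{r\delta^2}{64}\cdot
\]
With \eqref{pyth}, this proves $\kappa_d\ge\knn+c\,d^2$ and completes the proof of Theorem \ref{thmconst}. \qed

\begin{thebibliography}{99}

\bibitem{BL} S. G. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. {\it Geom. Funct. Anal.} 10 (2000), 1028--1052.

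\bibitem{Boi} E. Boissard. Simple bounds for the convergence of empirical and occupation measures in 1-Wasserstein distance. {\it Electron. J. Probab.} 16 (2011), 2296--2333.

\bibitem{BLG} E. Boissard and T. Le Gouic. On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 539--563.

\bibitem{Bol} F. Bolley. Quantitative concentration inequalities on sample path space for mean field interaction. arXiv:math/0511752; {\it ESAIM Probab. Stat.} 14 (2010), 192--209.

\bibitem{BGV} F. Bolley, A. Guillin and C. Villani. Quantitative concentration inequalities for empirical measures on non-compact spaces. {\it Probab. Theory Related Fields} 137 (2007), 541--593.

\bibitem{CGM} P. Cattiaux, A. Guillin and F. Malrieu. Probabilistic approach for granular media equations in the non-uniformly convex case. {\it Probab. Theory Related Fields} 140 (2008), 19--40.

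\bibitem{Cos} S. Coste. The Wasserstein cost of the Girsanov theorem. arXiv:2611.16043 (2026).

\bibitem{Cuf} P. Cuff. Distributed channel synthesis. {\it IEEE Trans. Inform. Theory} 59 (2013), 7071--7096.

\bibitem{DLR} F. Delarue, D. Lacker and K. Ramanan. From the master equation to mean field game limit theory: large deviations and concentration of measure. {\it Ann. Probab.} 48 (2020), 211--263.

\bibitem{DL} S. Dereich and M. A. Lifshits. Probabilities of randomly centered small balls and quantization in Banach spaces. {\it Ann. Probab.} 33 (2005), 1397--1421.

\bibitem{DS} S. Dereich and M. Scheutzow. High resolution quantization and entropy coding for fractional Brownian motion. {\it Electron. J. Probab.} 11 (2006), 700--722.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. {\it Ann. Probab.} 32 (2004), 2702--2732.

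\bibitem{HY} X. He and F. Yuan. Sharp functional quantization and empirical Wasserstein rates for It\^o processes. arXiv:2608.07879 (2026).

\bibitem{Leo} C. L\'eonard. Girsanov theory under a finite entropy condition. In {\it S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, Springer, 2012, 429--465.

\bibitem{LS} R. S. Liptser and A. N. Shiryaev. {\it Statistics of Random Processes I}. Second edition, Springer, 2001.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. {\it Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Mal} F. Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. {\it Stochastic Process. Appl.} 95 (2001), 109--132.

\bibitem{Mar} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. {\it Ann. Probab.} 24 (1996), 857--866.

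\bibitem{SLY} N. Saldi, T. Linder and S. Y\"uksel. Output constrained lossy source coding with limited common randomness. {\it IEEE Trans. Inform. Theory} 61 (2015), 4984--4998.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Wyn} A. D. Wyner. The common information of two dependent random variables. {\it IEEE Trans. Inform. Theory} 21 (1975), 163--179.

\end{thebibliography}

\end{document}
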